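\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\Var}{Var}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the Transience of Linear Max-Plus Systems\\ with Random Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the time that a linear max-plus system with independent random delays needs to forget its initial state exactly, that is, the time until the product of its matrices has rank one.
Conditions for this transient to be finite were given by Mairesse (Advances in Applied Probability 1997) and Merlet (Mathematics of Operations Research 2010), but no general polynomial bound seems to have been known.
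We prove such a bound for every topology and for arbitrary, even time-dependent, weights.
For exponential or Gaussian delays of scale~$\sigma$ it equals $N(R/\sigma)^2$ up to logarithms, where $N$ is the number of nodes and $R$ bounds the skew between them.
In contrast to deterministic transience bounds, it depends neither on the critical subgraph nor on the gap between cycle means.
The exponent of~$R$ is optimal, and that of~$N$ cannot be lowered below~$0.55$.

Our second result determines which delay laws with a finite third moment make the transient of a network synchronizer polynomial on all primitive graphs.
Geometric laws do, whereas all nonconstant laws with finite support, and some laws with a density, do not.
Finally, we deduce that perfect simulation by backward coupling takes polynomial expected time, and that Full Reversal scheduling with Poisson clocks mixes in polynomial time on every connected graph.
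\end{abstract}

\tableofcontents

\section{Introduction}

Linear max-plus recurrences describe systems in which a task starts once all its predecessors have finished.
Production lines, railway networks and network synchronizers are of this kind~\cite{BCOQ}, and so is the Full Reversal algorithm~\cite{BG89,CFWW}.
Their performance is usually computed in a limit regime, so one needs to know how long it takes to reach that regime.
This time is the \emph{transient} of the system.

For constant task durations, the question is well understood.
Hartmann and Arguelles~\cite{HA}, Charron-Bost, F\"ugger and Nowak~\cite{CFN}, and Merlet, Nowak and Sergeev~\cite{MNS} bounded the transient of the system $x(n)=A\otimes x(n-1)$.
The bounds of~\cite{CFN} contain the term
\begin{equation}\label{eq:det}
\frac{\norm{x(0)}+(\Delta_{\mathrm{nc}}-\delta)(N-1)}{\varrho-\varrho_{\mathrm{nc}}}\enspace,
\end{equation}
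where $N$ is the size of~$A$, the factor $\Delta_{\mathrm{nc}}-\delta$ is at most the range of its finite entries, and $\varrho-\varrho_{\mathrm{nc}}$ is the gap between the largest cycle mean and the largest mean of a cycle without critical nodes.
Some term of this kind is unavoidable, since two cycles with almost equal means can compete for an arbitrarily long time.

In most applications, however, durations fluctuate.
The powers of a matrix are then replaced by a product of random matrices, and the periodic regime by a stationary one.
The transient ends when the product has \emph{rank one}: from then on, all executions coincide up to a shift in time.
Mairesse~\cite{Mairesse} based the stability theory of these systems on this loss of memory, and Merlet~\cite{Merlet} showed that it occurs generically.
It underlies limit theorems~\cite{MerletCLT} and the perfect simulation algorithm of Bouillard and Gaujal~\cite{BoGa}.
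But the theory is qualitative.
It waits for a prescribed pattern of durations, and the probability of such a pattern is typically exponentially small in~$N$.
To our knowledge, no polynomial bound valid for all graphs was known, even for independent exponential durations of mean one.

In this article, we prove such a bound (Theorem~\ref{thm:main}).
Its only assumption on the randomness, besides independence and a tail bound, is that no delay is too concentrated up to its top $1/(2N)$-quantile.
The delays may be discrete and may have different laws, and the graph and its weights may change in every round.
If exponential delays of mean~$\sigma$ are added to a primitive matrix with exponent~$d$ and finite entries in $[\delta,\Delta]$, then the expected transient is at most of order
\[
N\,d^2\,\Big(1+\frac{\Delta-\delta}{\sigma}\Big)^2
\]
up to logarithmic factors.
Thus the scale of the delays replaces the gap in~\eqref{eq:det}, whatever the critical subgraph is.

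The proof rests on what we call the \emph{competitive method}.
Two executions divide the nodes into two territories, according to which execution is later.
We slightly increase the delays in one territory, following it as it moves.
The change is statistically almost invisible.
Yet if both territories were likely to persist, one of the two possible changes would delay the system by more than its connectivity allows.

A second contribution shows that the parameters of the bound are the relevant ones.
We prove a lower bound with the same quadratic dependence on the weights and a power of~$N$ (Theorem~\ref{thm:lower}).
We also prove a dichotomy (Theorem~\ref{thm:dichotomy}): a nonconstant law with a finite third moment gives polynomial transients on all primitive graphs if and only if an $(N+1)$th sample raises the expected maximum of $N$ samples by at least an inverse polynomial.

Section~\ref{sec:prelim} defines the model and proves a lemma on a single round.
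Section~\ref{sec:competition} develops the competitive method, and Section~\ref{sec:bound} derives the transience bound from it.
The lower bound and the dichotomy are in Section~\ref{sec:lower}.
In Section~\ref{sec:discussion}, we compare our results with earlier ones and apply them to perfect simulation and to Full Reversal.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Matrices have entries in $\IR\cup\{-\infty\}$ and are multiplied by $(P\otimes Q)_{i,j}=\max_k(P_{i,k}+Q_{k,j})$.
For a vector or matrix~$X$ with finite entries, $\norm{X}$ is its largest entry minus its smallest entry.
A matrix~$P$ has \emph{rank one} if $P_{i,j}=\alpha_i+\beta_j$ for real vectors $\alpha$ and~$\beta$.
In this case $P\otimes u-P\otimes v$ is a constant vector for all real vectors $u$ and~$v$.

If every row of~$P$ has a finite entry, then for all real vectors $u,v$ and all~$i$,
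\begin{equation}\label{eq:nonexp}
\min_j\,(u_j-v_j)\ \le\ (P\otimes u)_i-(P\otimes v)_i\ \le\ \max_j\,(u_j-v_j)\enspace.
\end{equation}
If all entries of~$P$ are finite, then
\begin{equation}\label{eq:skew}
\norm{P\otimes v}\le\norm{P}\enspace.
\end{equation}
We write $t_+=\max\{t,0\}$. Throughout, $N\ge2$.

\subsection{Timed networks}

A \emph{timed network} of width~$N$ is a directed graph whose node set is a disjoint union of \emph{rounds} $V_n$, $n\in\IZ$.
Each round is nonempty, linearly ordered, and has at most~$N$ nodes.
An edge $j\to i$ leads either from a round to the next one, or from a node to a later node of the same round.
It has a deterministic weight $a(j,i)\in\IR$.
Each node~$i$ has a real random \emph{delay}~$\xi_i$, and the delays are independent.
A node \emph{precedes} another one if it lies in an earlier round, or earlier in the same round.

The \emph{execution} from $v\in\IR^{V_0}$ is given by $x_i=v_i$ on~$V_0$ and by
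\begin{equation}\label{eq:rec}
x_i=\xi_i+\max_{j\to i}\big(a(j,i)+x_j\big)
\end{equation}
in the later rounds. We write $x(n)=(x_i)_{i\in V_n}$.

For $m<n$, a \emph{path from round~$m$ to round~$n$} has its first node in~$V_m$, its second node in~$V_{m+1}$, and its last node in~$V_n$.
It visits every round in between.
Its weight is the sum of its edge weights and of the delays of all its nodes but the first.
Let $P(m,n)_{i,j}$ be the largest weight of such a path from $j\in V_m$ to $i\in V_n$, or $-\infty$ if there is none.
Then $x(n)=P(0,n)\otimes v$, and $P(m,n)=P(k,n)\otimes P(m,k)$ for $m<k<n$.
The matrix $P(m,n)$ depends only on the delays of rounds $m+1,\dots,n$.
The \emph{transient} of the network is
\[
\tau=\inf\{n\ge1\mid P(0,n)\text{ has rank one}\}\enspace.
\]

The network is \emph{$d$-connected} if all entries of $P(m,m+d)$ are finite for every~$m$.
Then every row and every column of every $P(m,n)$ has a finite entry.
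Hence all executions are finite, and if $P(m,n)$ has rank one, then so has $P(m',n')$ for $m'\le m$ and $n'\ge n$.

A $d$-connected network is \emph{$(d,R)$-bounded} if each delay~$\xi_i$ takes its values in a closed interval~$I_i$ of length at most~$R$, and $\norm{P(m,m+d)}\le R$ for every~$m$ and all values of the delays in these intervals.
By~\eqref{eq:skew}, every execution then has \emph{skew} $\norm{x(n)}\le R$ for all $n\ge d$.
Unbounded delays are treated in Section~\ref{subsec:unbounded}.

\begin{lem}\label{lem:restart}
Suppose that in a $d$-connected network, $P(m,m+\ell)$ has rank one with probability at least~$q>0$ for every~$m$.
Then $\Pr[\tau>k\ell]\le(1-q)^k$ for all integers $k\ge0$, and $\IE\tau\le\ell/q$.
\end{lem}
\begin{proof}
If $\tau>k\ell$, then none of the independent matrices $P(j\ell,(j+1)\ell)$, $0\le j<k$, has rank one.
Summing over~$k$ gives the second claim.
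\end{proof}

\subsection{Spread delays}

For a real random variable~$\xi$, let $S(\theta)=\Pr[\xi\ge\theta]$, with $S(-\infty)=1$.
Given $s>0$ and $0<p\le1$, we call~$\xi$ \emph{$(s,p,N)$-spread} if
\[
S(\theta+s)\ge p\,S(\theta)\qquad\text{whenever}\qquad S(\theta)\ge\frac1{2N}\enspace.
\]
Such a variable is not confined to an interval shorter than~$s$. Here are four examples.
\begin{itemize}
\item An exponential variable of mean at least~$\sigma$ is $(\sigma,1/e,N)$-spread.
\item A geometric variable with $\Pr[\xi\ge k]=q^{k-1}$ for $k\ge1$ is $(1,q,N)$-spread.
\item A Gaussian variable of variance~$\sigma^2$ is $(\sigma/\sqrt{2\ln N},e^{-3},N)$-spread.
Indeed, in the standard case $S(\theta)\ge1/(2N)$ forces $\theta\le\sqrt{2\ln N}$, and the hazard rate at~$t$ is at most $1+t_+$.
\item A variable with a density bounded by~$\phi$ is $(1/(4N\phi),1/2,N)$-spread.
\end{itemize}

\begin{lem}\label{lem:gain}
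Let $\xi$ be $(s,p,N)$-spread and let $\xi'$ be an independent copy of~$\xi$.
If $S(\theta)\ge1/(2N)$, then $\IE\big(\xi'-\max\{\xi,\theta\}\big)_+\ge ps\,S(\theta)/4$.
\end{lem}
\begin{proof}
Let $\theta'$ be the maximum of~$\theta$ and a median of~$\xi$.
Then $\Pr[\xi\le\theta']\ge1/2$, and $S(\theta')\ge\min\{S(\theta),1/2\}$.
The last quantity is at least $1/(2N)$ and at least $S(\theta)/2$.
Hence the event that $\xi\le\theta'$ and $\xi'\ge\theta'+s$ has probability at least $pS(\theta)/4$.
\end{proof}

\subsection{The influence of one round}

To \emph{boost} a node~$k$ means to replace~$\xi_k$ by $\max\{\xi_k,\xi'_k\}$, where $\xi'_k$ is an independent copy of~$\xi_k$.
The next lemma is the only point at which the proof of Theorem~\ref{thm:main} needs spread delays.
It uses thresholds as in the isolation lemma~\cite{MVV}.

\begin{lem}\label{lem:round}
Let $V$ be a set of at most~$N$ nodes with independent $(s,p,N)$-spread delays.
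Let $\Pi$ be a finite nonempty set, and let each $\pi\in\Pi$ come with a real number~$c_\pi$ and a nonempty set $V(\pi)\subseteq V$.
Put $f(\pi)=c_\pi+\sum_{k\in V(\pi)}\xi_k$ and $F=\max_\pi f(\pi)$, and let $F^k$ be the value of~$F$ after boosting~$k$. Then:
\begin{enumerate}
\item[(a)] $\sum_{k\in V}\IE(F^k-F)\ge ps/8$.
\item[(b)] With probability at least~$p/2$, there is a node~$k$ such that $f(\pi)\le F-s$ for all~$\pi$ with $k\notin V(\pi)$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that every node lies in some~$V(\pi)$.
Order~$\Pi$ linearly, and fix a node $k(\pi)\in V(\pi)$ for each~$\pi$.
For a node~$k$, let $\pi_k$ be the first maximizer of~$f$ among the~$\pi$ with $k\in V(\pi)$, and write $f(\pi_k)=b_k+\xi_k$.
Write the maximum of~$f$ over the other~$\pi$ as $b_k+\theta_k$, with $\theta_k=-\infty$ if there are none.
Let $J_k$ be the indicator of $k(\pi_k)=k$.
None of $\pi_k$, $b_k$, $\theta_k$, $J_k$ depends on~$\xi_k$, and $F=b_k+\max\{\xi_k,\theta_k\}$.

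Let $\pi^*$ be the first maximizer of~$f$ on~$\Pi$, and let $k^*=k(\pi^*)$.
Then $\pi_{k^*}=\pi^*$, so $J_{k^*}=1$ and $\xi_{k^*}\ge\theta_{k^*}$.
With $S_k$ the tail function of~$\xi_k$, it follows that $\sum_k\IE[J_kS_k(\theta_k)]\ge1$, and therefore
\begin{equation}\label{eq:half}
\sum_k\IE\Big[J_k\,S_k(\theta_k)\,\one\{S_k(\theta_k)\ge1/(2N)\}\Big]\ \ge\ \frac12\enspace.
\end{equation}
Since $F^k-F=(\xi'_k-\max\{\xi_k,\theta_k\})_+$, part~(a) follows from~\eqref{eq:half} and Lemma~\ref{lem:gain}.

For~(b), consider the event that $J_k=1$ and $\xi_k\ge\theta_k+s$.
On this event, $k$ has the required property, and $\pi^*=\pi_k$, whence $k^*=k$.
So these events are disjoint for different~$k$.
By~\eqref{eq:half}, their probabilities $\IE[J_kS_k(\theta_k+s)]$ add up to at least~$p/2$.
\end{proof}

\section{Competition Between Two Executions}\label{sec:competition}

In this section, the network has width~$N$, is $(d,R)$-bounded, and has $(s,p,N)$-spread delays.
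In particular $s\le R$. We set
\begin{equation}\label{eq:T}
T=\Big\lceil2^{22}N\Big(\frac{R}{ps}\Big)^2\Big\rceil\qquad\text{and}\qquad\varepsilon=\frac1{5\sqrt{NT}}\enspace.
\end{equation}
We show that, with probability at least~$1/2$, one of two given executions dominates the other after $d+T$ rounds.

\subsection{Outline of the proof}

We color each node according to which execution is later there, and we boost nodes of one color with probability~$\varepsilon$ each, as long as both colors are present.
The other color does not profit from the boosts, and the skew is bounded.
So all boosts together delay the system by~$O(R)$.
On the other hand, if both colors persist, then Lemma~\ref{lem:round} provides a color whose boosts have an expected effect of order $\varepsilon Tps$, which is much larger than~$R$.
These two estimates refer to different probability measures.
We can compare them because $\varepsilon^2NT$ is small.

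\subsection{Territories}

Fix $u,v\in\IR^{V_0}$.
An \emph{assignment}~$\omega$ gives a delay $\omega_i\in I_i$ to each node of rounds $1,\dots,d+T$.
Let $x$ and~$y$ be the executions from $u$ and~$v$ under~$\omega$.
Then $z=\max\{x,y\}$ is the execution from $\max\{u,v\}$. We put
\[
F(\omega)=\max_{i\in V_{d+T}}z_i(\omega)\enspace.
\]
A node~$i$ is \emph{red} under~$\omega$ if $x_i>y_i$, and \emph{blue} otherwise.
A round is \emph{mixed} if it contains both colors.

\begin{lem}\label{lem:colors}
The color of a node depends only on the delays of the nodes that precede it.
Every node~$i$ of a round $n\ge1$ is the end of a path from round~$0$ whose nodes all have the color of~$i$, and whose weight is $z_i-z_j$, where $j$ is its first node.
In particular, if round~$n$ is mixed, then so are rounds $0,\dots,n-1$.
\end{lem}
\begin{proof}
By~\eqref{eq:rec}, the delay~$\omega_i$ cancels in $x_i-y_i$. This gives the first claim.

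If $i$ is red, choose an edge $j\to i$ that attains the maximum in~\eqref{eq:rec} for~$x$. Then
\[
\omega_i+a(j,i)+x_j=x_i>y_i\ge\omega_i+a(j,i)+y_j\enspace,
\]
so $j$ is red and $z_i=\omega_i+a(j,i)+z_j$.
If $i$ is blue, choose an edge that attains the maximum for~$y$.
The same computation, with $y_i\ge x_i$, shows that $j$ is blue and that the same equality holds.
Repeating this step until round~$0$ is reached yields the path.
\end{proof}

\subsection{Boosting one territory}

Let $\xi'$ be an independent copy of the random assignment~$\xi$.
For $d<n\le d+T$, let $U_n$ equal each node of~$V_n$ with probability~$\varepsilon$, and a dummy value otherwise.
This is possible since $N\varepsilon\le1$.
The~$U_n$ are independent of each other and of $\xi$ and~$\xi'$.

For a color~$\kappa$, we define assignments $\omega^{(d)}=\xi,\ \omega^{(d+1)},\dots,\omega^{(d+T)}$ by the following rule.
\begin{quote}
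If, under~$\omega^{(n-1)}$, round $n-1$ is mixed and $U_n$ is a node of color~$\kappa$, then $\omega^{(n)}$ arises from~$\omega^{(n-1)}$ by boosting~$U_n$. Otherwise $\omega^{(n)}=\omega^{(n-1)}$.
\end{quote}
Let $\xi^\kappa=\omega^{(d+T)}$.
Thus $\omega^{(n)}$ agrees with~$\xi^\kappa$ up to round~$n$ and with~$\xi$ afterwards.
By the first claim of Lemma~\ref{lem:colors}, every boosted node still has color~$\kappa$ under~$\xi^\kappa$, and the round before it is still mixed.

\begin{lem}\label{lem:effect}
We always have $F(\xi^\kappa)-F(\xi)\le3R$.
\end{lem}
\begin{proof}
We may assume that some node is boosted. Let $n$ be the last round in which this happens.
Under~$\xi^\kappa$, round $n-1$ contains a node~$i$ whose color is not~$\kappa$.
The path to~$i$ given by Lemma~\ref{lem:colors} contains no boosted node, so it has the same weight under~$\xi$.
Hence $z_i(\xi^\kappa)\le z_i(\xi)$.
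Since $n-1\ge d$, the skew of $z(n-1)$ is at most~$R$ under both assignments.
For every $j\in V_{n-1}$ we obtain
\[
z_j(\xi^\kappa)\le z_i(\xi^\kappa)+R\le z_i(\xi)+R\le z_j(\xi)+2R\enspace.
\]
After round $n-1$, the two assignments differ in at most one node, and there by at most~$R$.
\end{proof}

\begin{lem}\label{lem:tv}
The total variation distance between the laws of $\xi^\kappa$ and~$\xi$ is at most~$1/8$.
\end{lem}
\begin{proof}
With respect to the law of~$\xi_k$, the law of $\max\{\xi_k,\xi'_k\}$ has the density $1+\varphi_k$, where
\[
\varphi_k(t)=\Pr[\xi_k<t]+\Pr[\xi_k\le t]-1\enspace.
\]
Note that $|\varphi_k|\le1$ and $\IE\varphi_k(\xi_k)=0$.

The values of~$\xi^\kappa$ before round~$n$ are independent of~$U_n$ and of the values of $\xi$ and~$\xi'$ in round~$n$.
Moreover, the color of~$k$ does not depend on the delay of~$k$.
So, given the earlier rounds of~$\xi^\kappa$, its $n$th round has the density
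\[
L_n(\omega)=1+\varepsilon\sum_{k\in V_n}\chi_k(\omega)\,\varphi_k(\omega_k)
\]
with respect to the $n$th round of~$\xi$.
Here $\chi_k(\omega)$ is the indicator that, under~$\omega$, round $n-1$ is mixed and $k$ has color~$\kappa$.
It depends only on the nodes that precede~$k$.
Under the law of~$\xi$, the terms of the sum are therefore martingale differences bounded by~$1$.
Hence the conditional expectation of $L_n(\xi)^2$, given the earlier rounds, is at most $1+N\varepsilon^2$.

The density of~$\xi^\kappa$ with respect to~$\xi$ is $L=\prod_nL_n$.
Conditioning on the rounds one after the other gives $\IE L(\xi)^2\le(1+N\varepsilon^2)^T\le e^{1/25}$.
The distance is thus $\frac12\IE|L(\xi)-1|\le\frac12\sqrt{e^{1/25}-1}<1/8$.
\end{proof}

\subsection{The extinction bound}

\begin{thm}\label{thm:extinction}
For all $u,v\in\IR^{V_0}$, the probability that round $d+T$ is mixed under~$\xi$ is at most~$1/2$.
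\end{thm}
\begin{proof}
For an assignment~$\omega$ and $d<n\le d+T$, let $\hat\omega$ be the random assignment that agrees with~$\omega$ before round~$n$ and has fresh delays from round~$n$ on.
With $\chi_k$ as above and $F^k$ the value of~$F$ after boosting~$k$, define the nonnegative functions
\[
g_n^\kappa(\omega)=\sum_{k\in V_n}\IE\Big[\chi_k(\hat\omega)\,\big(F^k(\hat\omega)-F(\hat\omega)\big)\Big]
\qquad\text{and}\qquad
H^\kappa(\omega)=\sum_{n=d+1}^{d+T}g_n^\kappa(\omega)\enspace.
\]

By the definition of the rule,
\[
F(\omega^{(n)})-F(\omega^{(n-1)})=\sum_{k\in V_n}\one\{U_n=k\}\,\chi_k(\omega^{(n-1)})\,\big(F^k(\omega^{(n-1)})-F(\omega^{(n-1)})\big)\enspace.
\]
From round~$n$ on, $\omega^{(n-1)}$ agrees with~$\xi$, and these delays are independent of its earlier rounds.
So the right-hand side has expectation $\varepsilon\,\IE g_n^\kappa(\xi^\kappa)$.
Summing over~$n$ and using Lemma~\ref{lem:effect}, we get $\varepsilon\,\IE H^\kappa(\xi^\kappa)\le3R$.
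By Markov's inequality and~\eqref{eq:T},
\[
\Pr\Big[H^\kappa(\xi^\kappa)\ge\frac{Tps}{16}\Big]\le\frac{48R}{\varepsilon Tps}=\frac{240R}{ps}\sqrt{\frac NT}\le\frac18\enspace.
\]
Lemma~\ref{lem:tv} now gives, for each of the two colors,
\begin{equation}\label{eq:quarter}
\Pr\big[H^\kappa(\xi)\ge Tps/16\big]\le1/4\enspace.
\end{equation}

Suppose that round $d+T$ is mixed under~$\omega$.
By Lemma~\ref{lem:colors}, so are the earlier rounds, and hence
\[
g_n^{\mathrm{red}}(\omega)+g_n^{\mathrm{blue}}(\omega)=\sum_{k\in V_n}\IE\big[F^k(\hat\omega)-F(\hat\omega)\big]\enspace.
\]
Condition on the delays after round~$n$, and apply Lemma~\ref{lem:round}(a) to the set~$\Pi$ of paths from round~$0$ to round $d+T$, with $V(\pi)$ the set of nodes of~$\pi$ in round~$n$.
It shows that the sum is at least $ps/8$.
Thus $H^{\mathrm{red}}(\omega)+H^{\mathrm{blue}}(\omega)\ge Tps/8$, and one of the two terms is at least $Tps/16$.
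The theorem follows from~\eqref{eq:quarter}.
\end{proof}

\section{Competitive Bound}\label{sec:bound}

We now pass from two executions to all of them.
Theorem~\ref{thm:extinction} first shows that long products are close to rank one.
A single round placed between two such products then makes the rank exactly one.
With $T$ as in~\eqref{eq:T}, define the \emph{competitive bound}
\[
B(N,d,R,s,p)=2d+2\big\lceil\log_2(8NR/s)\big\rceil(d+T)+1\enspace.
\]

\subsection{The case of bounded delays}

We keep the assumptions of Section~\ref{sec:competition}.

\begin{lem}\label{lem:contraction}
For all~$m$ and all $u,v\in\IR^{V_m}$, the matrix $P=P(m,m+d+T)$ satisfies
\[
\IE\norm{P\otimes u-P\otimes v}\le\tfrac12\norm{u-v}\enspace.
\]
\end{lem}
\begin{proof}
After renumbering the rounds, we may take $m=0$. Let $w=P\otimes u-P\otimes v$. Then
\[
\IE\norm{w}=\int_\IR\Pr\big[\min_iw_i\le c<\max_iw_i\big]\,dc\enspace.
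\]
The event in the integrand says that round $d+T$ is mixed for the initial vectors $u$ and $v+c$.
By Theorem~\ref{thm:extinction}, it has probability at most~$1/2$.
By~\eqref{eq:nonexp}, it is impossible for $c$ outside an interval of length $\norm{u-v}$.
\end{proof}

For a matrix~$Q$ with finite entries and columns $Q_1,Q_2,\dots$, let $\Gamma(Q)=\max_j\norm{Q_j-Q_1}$.
Taking $\alpha=Q_1$ and $\beta_j=\min_i(Q_{i,j}-Q_{i,1})$, we can write
\begin{equation}\label{eq:approx}
Q_{i,j}=\alpha_i+\beta_j+e_{i,j}\qquad\text{with}\qquad0\le e_{i,j}\le\Gamma(Q)\enspace.
\end{equation}

\begin{lem}\label{lem:approx}
Let $r=\lceil\log_2(8NR/s)\rceil$ and $\ell=d+r(d+T)$. Then $\IE\,\Gamma\big(P(m,m+\ell)\big)\le s/4$ for all~$m$.
\end{lem}
\begin{proof}
Any two columns $u,v$ of $P(m,m+d)$ satisfy $\norm{u-v}\le2R$.
The remaining rounds form $r$ independent blocks of length $d+T$, and Lemma~\ref{lem:contraction} applies to each of them.
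Summing over the at most~$N$ columns gives the bound $2NR\,2^{-r}\le s/4$.
\end{proof}

\begin{thm}\label{thm:main}
Consider a $(d,R)$-bounded timed network of width~$N$ with $(s,p,N)$-spread delays, and let $B=B(N,d,R,s,p)$.
For every~$m$, the matrix $P(m,m+B)$ has rank one with probability at least~$p/4$.
Consequently $\Pr[\tau>kB]\le(1-p/4)^k$ for all integers $k\ge0$, and
\[
\IE\tau=O\bigg(\frac1p\Big(d+\frac{NR^2}{p^2s^2}\Big)\log\frac{NR}{s}\bigg)
\]
with an absolute implied constant.
\end{thm}
\begin{proof}
We may take $m=0$. With $\ell$ as in Lemma~\ref{lem:approx}, we have $B=2\ell+1$.
Let $Q=P(0,\ell)$ and $Q'=P(\ell+1,B)$.
By Lemma~\ref{lem:approx} and Markov's inequality, $\Gamma(Q)+\Gamma(Q')<s$ with probability at least~$1/2$.
Fix the delays outside round $\ell+1$ such that this holds.
Decompose~$Q$ as in~\eqref{eq:approx}, and~$Q'$ likewise with $\alpha',\beta',e'$.

Let $\Pi$ be the set of paths from round~$\ell$ to round $\ell+1$.
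For $\pi\in\Pi$ with first node~$\pi^-$ and last node~$\pi^+$, let $f(\pi)$ be its weight plus $\alpha_{\pi^-}+\beta'_{\pi^+}$. Then
\begin{equation}\label{eq:middle}
P(0,B)_{i,j}=\alpha'_i+\beta_j+\max_{\pi\in\Pi}\big(f(\pi)+e'_{i,\pi^+}+e_{\pi^-,j}\big)\enspace,
\end{equation}
and the sum of the two error terms lies in $[0,s)$.

By Lemma~\ref{lem:round}(b), with probability at least~$p/2$ there is a node $k\in V_{\ell+1}$ such that $f(\pi)\le\max f-s$ for every~$\pi$ that avoids~$k$.
No such~$\pi$ attains the maximum in~\eqref{eq:middle}.
So for all $i$ and~$j$, every path of maximum weight from~$j$ to~$i$ passes through~$k$.
Splitting paths at~$k$ shows that $P(0,B)_{i,j}$ is the sum of a term that depends only on~$j$ and a term that depends only on~$i$.
Hence $P(0,B)$ has rank one with probability at least~$p/4$.
The other claims follow from Lemma~\ref{lem:restart}.
\end{proof}

\subsection{Extension to unbounded delays}\label{subsec:unbounded}

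\begin{lem}\label{lem:clip}
Consider a $d$-connected network of width~$N$ with $(s,p,N)$-spread delays.
Let $K>0$ and $R\ge\max\{s,2K\}$ be such that $\norm{P(m,m+d)}\le R$ for all~$m$ whenever all delays lie in $[-K,K]$.
Let $B=B(N,d,R,s,p/2)$. If
\begin{equation}\label{eq:tail}
\Pr\big[|\xi_i|>K\big]\le\frac{p}{16NB}\qquad\text{for all nodes }i\enspace,
\end{equation}
then $\IE\tau\le16B/p$.
\end{lem}
\begin{proof}
Replace each delay by the nearest point of $[-K,K]$. The new network is $(d,R)$-bounded.
We claim that its delays are $(s,p/2,N)$-spread.

Let $S$ and~$\tilde S$ be the tail functions of a delay~$\xi$ before and after the change.
Assume $\tilde S(\theta)\ge1/(2N)$, and let $\theta'=\max\{\theta,-K\}$.
If $\theta>-K$, then $S(\theta')=\tilde S(\theta)$, and otherwise $S(\theta')\ge1/2$.
In both cases $S(\theta')$ is at least $1/(2N)$ and at least $\tilde S(\theta)/2$.
Hence $S(\theta'+s)\ge p/(2N)>\Pr[\xi>K]$, which forces $\theta'+s\le K$.
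It follows that $\tilde S(\theta+s)\ge S(\theta'+s)\ge p\tilde S(\theta)/2$, as claimed.

By Theorem~\ref{thm:main}, the new matrix $P(m,m+B)$ has rank one with probability at least~$p/8$.
By~\eqref{eq:tail}, it differs from the original one with probability at most~$p/16$.
Lemma~\ref{lem:restart} concludes the proof.
\end{proof}

\begin{cor}\label{cor:exp}
Consider a $d$-connected network of width~$N$ in which every path has at most~$h$ nodes per round.
Suppose that $\norm{P(m,m+d)}\le R_0$ for all~$m$ when all delays are set to zero.
Suppose further that the delays are $(s,p,N)$-spread and that, for some $\sigma\ge s$, they satisfy $\Pr[|\xi_i|>t]\le2e^{-t/\sigma}$ for all $t\ge0$. Then
\[
\IE\tau=O\bigg(\frac{N\,(R_0+dh\sigma\Lambda)^2\,\Lambda}{p^3s^2}\bigg)\enspace,\qquad\text{where}\quad\Lambda=\ln\frac{Nd\,(R_0+\sigma)}{ps}\enspace.
\]
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:clip} with $K=C\sigma\Lambda$ and $R=R_0+2dhK$, where $C\ge1$.
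Each of $N$, $d$, $h$, $1/p$ and $(R_0+\sigma)/s$ is at most~$e^\Lambda$, as we may assume $h\le N$.
So $NB/p\le C^3e^{C'\Lambda}$ for an absolute constant~$C'$.
The left-hand side of~\eqref{eq:tail} is at most $2e^{-C\Lambda}$.
Since $\Lambda\ge\ln2$, condition~\eqref{eq:tail} holds for a large absolute constant~$C$.
Finally $R\ge ds$, so that $d\le T$ in the definition of~$B$.
\end{proof}

We now specialize to the systems of~\cite{CFN}, with random delays added.

\begin{cor}\label{cor:matrix}
Let $A$ be an $N\times N$ matrix whose finite entries lie in $[\delta,\Delta]$, and let $d\ge1$ be such that $A^{\otimes d}$ has only finite entries.
Let the $\xi_i(n)$ be independent exponential variables of mean~$\sigma$.
Then the system $x_i(n)=\xi_i(n)+\big(A\otimes x(n-1)\big)_i$ satisfies
\[
\IE\tau=O\bigg(N\,d^2\,\Big(\frac{\Delta-\delta}{\sigma}+\Lambda\Big)^2\Lambda\bigg)\enspace,\qquad\text{where}\quad\Lambda=\ln\Big(Nd\Big(1+\frac{\Delta-\delta}{\sigma}\Big)\Big)\enspace.
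\]
For centered Gaussian delays of variance~$\sigma^2$, the same holds with an additional factor $\log N$.
\end{cor}
\begin{proof}
Apply Corollary~\ref{cor:exp} with $h=1$ and $R_0=d(\Delta-\delta)$.
\end{proof}

If the graph of~$A$ is primitive, one can take $d\le(N-1)^2+1$ by Wielandt's theorem.
If it is strongly connected with a loop at every node, one can take $d$ to be its diameter.
If it is strongly connected of cyclicity $c>1$, the network splits into $c$ separate networks whose rounds are the cyclicity classes.
Each of them is $d$-connected with $d=O(N^2)$, by the bound on the exploration penalty in \cite[Sections~4 and~7]{CFN}, and Corollary~\ref{cor:exp} applies to each.

Independent delays on the \emph{entries} of~$A$ are covered as well.
For the system $x_i(n)=\max_j\big(A_{i,j}+\xi_{i,j}(n)+x_j(n-1)\big)$, take as nodes of each round the pairs $(i,j)$ with $A_{i,j}$ finite.
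Join each $(j,k)$ to the node $(i,j)$ of the next round by an edge of weight~$A_{i,j}$.
This network is $(d+1)$-connected, and $x_i(n)$ is the largest value at the nodes $(i,j)$ of round~$n$.
So Corollary~\ref{cor:matrix} holds with $N$ replaced by the number of finite entries of~$A$.

\section{Polynomial vs.\ Superpolynomial Transients}\label{sec:lower}

In this section, we show that the skew, the width and the spread all have to appear in Theorem~\ref{thm:main}.

\subsection{Skew and width}

\begin{thm}\label{thm:lower}
Let $N\ge2$ be a power of two.
There is a~$d$ such that for all sufficiently large~$R$, some $(d,R)$-bounded network of width~$N$ with identically distributed $(1,1/e,N)$-spread delays satisfies
\[
\IE\tau\ge N^{0.55}R^2/512\enspace.
\]
\end{thm}
\begin{proof}
Let each delay be the minimum of $K=1+\ln(2N)$ and an exponential variable of mean one.
It is $(1,1/e,N)$-spread, and its variance lies in $(0,1]$.

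We construct \emph{blocks} of order $k=0,1,\dots$, consisting of $t_k$ rounds of $2^k$ nodes, with edges of weight zero between consecutive rounds.
Let $X_k$ be the largest total delay along a path through such a block, the first node included.
A block of order~$0$ is a single node.
Blocks are put into a \emph{chain} by joining all nodes in the last round of each block to all nodes in the first round of the next.
A block of order $k+1$ consists of two disjoint parallel chains of $m$ blocks of order~$k$.
Thus $t_{k+1}=mt_k$, and $X_{k+1}$ is the maximum of two independent sums of $m$ independent copies of~$X_k$.

By the central limit theorem, the standardized sums converge in law to Gaussians as $m\to\infty$.
Their squares are uniformly integrable, since their second moments equal one.
Hence $\Var X_{k+1}/(m\Var X_k)$ tends to the variance of the maximum of two independent standard Gaussians, which is $1-1/\pi<2^{-0.55}$.
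Choosing $m$ large at each step, we obtain
\[
0<\Var X_k\le2^{-0.55k}\,t_k\enspace.
\]

Let $N=2^{k+1}$ and $d=t_k$.
Take two parallel two-way infinite chains of blocks of order~$k$, each with a block that starts in round~$1$.
Join all nodes in the last round of each block also to all nodes in the first round of the next block of the other chain, by edges of weight $-R/2$.
Every node lies on a path through its block, and a path over $d$ rounds passes exactly one junction of blocks.
So all entries of $P(n,n+d)$ lie in $[-R/2,dK]$, and the network is $(d,R)$-bounded for $R\ge2dK$.

For an execution, let $y_1(b)$ and $y_2(b)$ be its maxima over the two chains in round~$bd$. Then
\[
y_1(b)=X^{1,b}+\max\{y_1(b-1),\,y_2(b-1)-R/2\}
\]
and symmetrically for~$y_2$, where the $X^{1,b}$ and $X^{2,b}$ are independent copies of~$X_k$.
As long as $|y_1-y_2|\le R/2$, the difference $y_1-y_2$ therefore has the same increments as the random walk $\Sigma_b=\sum_{j=1}^b(X^{1,j}-X^{2,j})$.

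Let $M=\lfloor R^2/(64\Var X_k)\rfloor$.
By Kolmogorov's inequality, with probability at least~$1/2$ we have $|\Sigma_b|\le R/4$ for all $b\le M$.
Two executions with initial differences $0$ and $R/4$ then have the differences $\Sigma_M$ and $\Sigma_M+R/4$ in round~$Md$, so $\tau>Md$.
For large~$R$, this gives $\IE\tau\ge Md/2\ge2^{0.55k}R^2/256$.
\end{proof}

For these networks, Theorem~\ref{thm:main} gives $O(NR^2\log(NR))$ when $R$ is large.
We do not know the optimal exponent of~$N$.

\subsection{A dichotomy for delay laws}

Let $\nu$ be a probability law on~$\IR$.
The \emph{synchronizer} on a directed graph~$G$ is the system
\[
x_i(n)=\xi_i(n)+\max_{j\to i}x_j(n-1)\enspace,
\]
where the delays are independent with law~$\nu$.
Let $\tau_\nu(N)$ be the largest expected transient of the synchronizer on a strongly connected primitive graph with at most~$N$ nodes.
For independent samples $\xi_0,\xi_1,\dots$ of an integrable law~$\nu$, put
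\[
m_N=\IE\max\{\xi_1,\dots,\xi_N\}\qquad\text{and}\qquad\eta_N=m_{N+1}-m_N=\IE\big(\xi_0-\max\{\xi_1,\dots,\xi_N\}\big)_+\enspace.
\]
The sequence~$\eta_N$ is nonincreasing.

\begin{lem}\label{lem:cliques}
If $\nu$ is integrable and not a point mass, then there is a $c>0$ such that for all~$N$,
\[
\tau_\nu(4N)\ge\frac1{2\beta}\enspace,\qquad\text{where}\quad\beta=e^{-cN/8}+\frac{12\,\eta_N}{c^2}\enspace.
\]
\end{lem}
\begin{proof}
Choose $c>0$ with $\Pr[\xi_0-\xi_1\ge c]\ge c$.
Let $G$ consist of two complete directed graphs $C_1$ and~$C_2$, with $N$ nodes each and all loops, and of two directed paths with $N$ inner nodes each, one from $C_1$ to~$C_2$ and one back.
This graph is strongly connected and primitive.

Let $Z(n)$ be the largest delay of round~$n$.
The \emph{deficit} of a path from round~$0$ to round~$t$ is $\sum_{n=1}^tZ(n)$ minus its weight.
Each round contributes a nonnegative amount to it.
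Let $D_{ab}$ be the least deficit of such a path that starts in~$C_a$ and ends in~$C_b$, or $+\infty$ if there is none.
If $P(0,t)$ has rank one, then
\[
D_{11}+D_{22}=D_{12}+D_{21}\ge D_{12}\enspace.
\]

A path may pick the largest delay of~$C_a$ in every round.
So $\IE D_{aa}\le t\,(m_{4N}-m_N)\le3Nt\eta_N$, and by Markov's inequality $\Pr[D_{11}+D_{22}\ge c^2N/2]\le12t\eta_N/c^2$.

A path from $C_1$ to~$C_2$ visits the inner nodes $b_1,\dots,b_N$ of the first connecting path in consecutive rounds $n+1,\dots,n+N$, for some $0\le n<t$.
Fix a node~$o$ of~$C_1$.
For given~$n$, the $N$ events $\xi_o(n+k)-\xi_{b_k}(n+k)\ge c$ are independent, and each one that occurs adds at least~$c$ to the deficit.
By Chernoff's bound, fewer than $cN/2$ of them occur with probability at most $e^{-cN/8}$.
Hence $\Pr[D_{12}<c^2N/2]\le te^{-cN/8}$.

Altogether $\Pr[\tau\le t]\le\beta t$, and so $\IE\tau\ge\sum_{t\ge0}(1-\beta t)_+\ge1/(2\beta)$.
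\end{proof}

\begin{thm}\label{thm:dichotomy}
Let $\nu$ have a finite third absolute moment and not be a point mass.
Then $\tau_\nu(N)$ is bounded by a polynomial in~$N$ if and only if there is a $b>0$ such that $\eta_N\ge N^{-b}$ for all large~$N$.
\end{thm}
\begin{proof}
The condition is necessary by Lemma~\ref{lem:cliques}.
Assume that it holds. In what follows, constants may depend on $\nu$ and~$b$.
Since $\tau_\nu$ is nondecreasing, it suffices to consider large~$N$.

Let $q_N$ be the largest~$\theta$ with $S(\theta)\ge1/(2N)$, which exists because $S$ is left-continuous, and let $Y=(\xi_0-q_N)_+$.
Distinguishing whether or not one of $\xi_2,\dots,\xi_{N^2}$ is at least~$q_N$, we find
\[
N^{-2b}\le\eta_{N^2}\le\IE Y+\Big(1-\frac1{2N}\Big)^{N^2-1}\,\IE|\xi_0-\xi_1|\enspace.
\]
So $\IE Y\ge N^{-2b}/2$ for large~$N$.
Since $q_N\ge q_1$, the moment $\IE Y^2$ is bounded independently of~$N$.
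With $s=N^{-2b}/4$, the Paley--Zygmund inequality gives
\[
p:=S(q_N+s)\ge\Pr[Y\ge\IE Y/2]\ge\frac{(\IE Y)^2}{4\,\IE Y^2}=\Omega(N^{-4b})\enspace.
\]
For $\theta\le q_N$ we have $S(\theta+s)\ge p$, so the delays are $(s,p,N)$-spread.

By Wielandt's theorem, the network is $N^2$-connected.
Apply Lemma~\ref{lem:clip} with $K\ge2$ and $R=2N^2K$.
Then $NB/p\le N^{O(1)}K^2\log K$, whereas $\Pr[|\xi_i|>K]=O(K^{-3})$.
Thus~\eqref{eq:tail} holds when $K$ is a sufficiently large fixed power of~$N$, and $\IE\tau\le N^{O(1)}$.
\end{proof}

Geometric delays, which model the retransmission of lost messages, have $\eta_N=\Omega(1/N)$ and so give polynomial transients.
If $\nu$ is not a point mass but has an atom at the top of its support, then $\eta_N$ is exponentially small, and $\tau_\nu(N)=e^{\Omega(N)}$ by Lemma~\ref{lem:cliques}.
This includes all nonconstant laws with finite support, although constant delays give $\tau\le N^2$.
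Having a density is not sufficient either.
For $\xi=1-e^{-1/U}$ with $U$ uniform on $(0,1)$, we have $\eta_N\le e^{-\sqrt N}+(1-1/\sqrt N)^N\le2e^{-\sqrt N}$.

\section{Discussion}\label{sec:discussion}

We place our results and methods in the literature, and then give two applications.

\subsection{Relation to previous work}

\subsubsection{Charron-Bost, F\"ugger and Nowak}

The deterministic bounds of~\cite{CFN}, like those of~\cite{HA,MNS}, first force long optimal paths into the critical subgraph and then adjust their lengths there.
The first step is the source of the gap in~\eqref{eq:det}.
With random delays, optimal paths need not prefer any fixed subgraph.
The place of the critical subgraph is taken by the random node~$k$ in the proof of Theorem~\ref{thm:main}, through which all optimal paths pass.
The two kinds of bounds complement each other.
Ours diverges as $\sigma\to0$ and says nothing about constant delays.
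It has to diverge, since a deterministic system with two critical components never forgets its initial vector.

\subsubsection{Mairesse and Merlet}

Mairesse~\cite{Mairesse} gave conditions under which a stochastic max-plus system couples in finite time with a unique stationary regime.
Merlet~\cite{Merlet} proved that a product of rank one has positive probability unless the primitive matrices in the support lie in finitely many affine hyperplanes.
Both allow dependent entries, and in this respect they are more general than our results.
Neither bounds the transient in terms of the size of the system.
Theorem~\ref{thm:dichotomy} shows that such a bound cannot be read off from the support: the uniform law and the law of $1-e^{-1/U}$ both have support $[0,1]$, and they lie on opposite sides of the dichotomy.

\subsubsection{Bates and Chatterjee}

Replacing a sparse random set of weights by the maximum of independent copies, at a small cost in total variation, is a device of Bates and Chatterjee~\cite{BC}, building on~\cite{Chatterjee}.
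They use it to bound fluctuations in planar growth models from below.
Related perturbations have served to study geodesics in planar first-passage percolation~\cite{DEP,OpenAI}.
Our coloring is a directed form of the competition model of H\"aggstr\"om and Pemantle~\cite{HP}.
Playing a bounded boundary effect against a growing bulk effect is the theme of the argument of Aizenman and Wehr~\cite{AW}.
What we add is a perturbation that follows a random territory and stops when either color disappears.
This yields the sure bound of Lemma~\ref{lem:effect}, which needs neither planarity nor any symmetry.

\subsubsection{Schmid and Sly}

On a cycle, the Markov chain of Section~\ref{subsec:fr} is the totally asymmetric simple exclusion process.
Schmid and Sly~\cite{SS} determined the order of its mixing time, which is $N^{3/2}$ at half filling.
They use the coalescence of geodesics together with precise estimates for planar exponential last-passage percolation.
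Our Theorem~\ref{thm:fr} also deduces mixing from coalescence.
It is much weaker than their result on the cycle, but it holds on every graph.

\subsection{Perfect simulation}

Suppose that the network and the laws of the delays are the same in every round.
Then $x(n)$, taken modulo constant vectors, is a Markov chain.
Backward coupling~\cite{PW,BoGa} computes $P(-1,0),P(-2,0),\dots$ until the rank is one, and outputs a column modulo constant vectors.
If it stops almost surely, its output has exactly the unique stationary law of the chain.
Bouillard and Gaujal~\cite{BoGa} studied its running time experimentally.

\begin{cor}\label{cor:cftp}
For a time-homogeneous network that satisfies the assumptions of Theorem~\ref{thm:main} or Corollary~\ref{cor:exp}, backward coupling produces an exact sample of the stationary regime with $O(N^3\,\IE\tau)$ arithmetic operations and delay samples in expectation, where $\IE\tau$ obeys the polynomial bound stated there.
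\end{cor}
\begin{proof}
The algorithm has stopped after $n$ steps if and only if $P(-n,0)$ has rank one.
This matrix has the law of $P(0,n)$, so the number of steps has the law of~$\tau$.
Each step costs $O(N^3)$.
\end{proof}

\subsection{Full Reversal scheduling}\label{subsec:fr}

Let $G$ be a connected undirected graph with $N$ nodes and diameter~$D$, and let $O_0$ be an acyclic orientation of~$G$.
In Full Reversal scheduling~\cite{BG89}, a node may work when it is a sink, and it reverses all its edges when it has finished.
The transient of the synchronous version is $O(N^3)$~\cite{CFN}.
We consider the asynchronous version, in which every sink reverses at rate one.
This is a continuous-time Markov chain on the set~$\Omega$ of orientations reachable from~$O_0$.
In general it is not reversible, and $\Omega$ is exponentially large.
Its \emph{mixing time} is the first time at which its law is within total variation distance~$1/4$ of stationarity from every initial state.

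\begin{thm}\label{thm:fr}
Let $h$ be the largest number of nodes on a directed path of~$O_0$.
Asynchronous Full Reversal on~$\Omega$ has a unique stationary law and mixing time $O(ND^2h^3\log^4N)$.
In particular, the mixing time is polynomial in~$N$ for all $G$ and~$O_0$.
\end{thm}
\begin{proof}
As in~\cite{CFWW}, we encode an orientation in~$\Omega$ by an integer vector~$W$ that counts the reversals of each node, up to an additive constant.
For an edge $i\to j$ of~$O_0$, the difference $W_j-W_i$ is~$1$ if the edge is currently reversed, and $0$ otherwise.
A node~$i$ with $W_i=k-1$ is a sink if and only if $W_j\ge k$ for all edges $i\to j$ of~$O_0$ and $W_j\ge k-1$ for all edges $j\to i$ of~$O_0$.
So the time $x_i(k)$ at which $W_i$ becomes~$k$ satisfies
\begin{equation}\label{eq:fr}
x_i(k)=\xi_i(k)+\max\Big\{x_i(k-1),\ \max_{i\to j}x_j(k),\ \max_{j\to i}x_j(k-1)\Big\}\enspace,
\end{equation}
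where the edges are those of~$O_0$ and the $\xi_i(k)$ are independent exponential variables of mean one.
As $O_0$ is acyclic, \eqref{eq:fr} defines a timed network of width~$N$.
It is $(D+1)$-connected, has edge weights zero, and its paths have at most~$h$ nodes per round.
Corollary~\ref{cor:exp} gives
\begin{equation}\label{eq:frtau}
\IE\tau=O(ND^2h^2\log^3N)\enspace.
\end{equation}

To run the chain from a given orientation, normalize its vector by $\max_iW_i=0$, so that $W_i\ge-D$ for all~$i$.
Set $x_i(k)=0$ for $k\le W_i$, and use~\eqref{eq:fr} for $k>W_i$.
Let $X_t$ and~$X'_t$ be the chains obtained in this way from two orientations, with the same delays, and let $x$ and~$x'$ be their reversal times.
With $Z(k)=\max_i\xi_i(k)$, put
\[
Y=h\sum_{k=-D+1}^{0}Z(k)\qquad\text{and}\qquad\Theta=Y+h\sum_{k=1}^{\tau}Z(k)\enspace.
\]
The entries of $x(0)$ and $x'(0)$ lie in $[0,Y]$, and those of $x(\tau)$ and $x'(\tau)$ lie in $[0,\Theta]$.
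Since $\IE Z(k)\le1+\ln N$ and $\tau$ is a stopping time, Wald's identity and~\eqref{eq:frtau} give
\[
\IE Y=O(Dh\log N)\qquad\text{and}\qquad\IE\Theta=O(ND^2h^3\log^4N)\enspace.
\]

By the definition of~$\tau$ and by~\eqref{eq:nonexp}, there is a random~$c$ with $|c|\le Y$ such that $x'(k)=x(k)+c$ for all $k\ge\tau$.
Hence $X'_t=X_{t-c}$ for all $t\ge\Theta$.
It remains to remove the shift~$c$.

Fix $t,u>0$.
If $\Theta\le t$, then the times that the two chains spend in any given subset of~$\Omega$ during $[t,t+u]$ differ by at most~$Y$.
So their laws, averaged over $[t,t+u]$, are at total variation distance at most $\IE\Theta/t+\IE Y/u$.

The chain can also be run by choosing a uniform node at the times of a Poisson process of rate~$N$, and reversing it if it is a sink.
For $0\le w\le u$, the Poisson law of mean~$Nt$ has relative entropy at most $Nw^2/(2t)$ with respect to that of mean $N(t+w)$.
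By Pinsker's inequality, the laws of $X_t$ and $X_{t+w}$ are therefore at distance at most $\frac u2\sqrt{N/t}$, and the same holds for~$X'$.

Altogether, the laws of $X_t$ and~$X'_t$ are at distance at most
\[
\frac{\IE\Theta}{t}+\frac{\IE Y}{u}+u\sqrt{\frac Nt}\enspace.
\]
This is at most~$1/4$ for $u=12\,\IE Y$ and $t=\max\{12\,\IE\Theta,\ 144Nu^2\}=O(ND^2h^3\log^4N)$.
Since the two initial states were arbitrary and $\Omega$ is finite, both claims follow.
\end{proof}

If $G$ is bipartite and $O_0$ directs all edges from one side to the other, then $h=2$.
The chain is then the single-step growth model on~$G$: neighboring heights differ by one, and every local minimum rises by two at rate one.
Theorem~\ref{thm:fr} shows that its height differences mix in time $O(ND^2\log^4N)$.
On a torus of even side length~$L$ in any fixed dimension~$m$, this is $O(L^{m+2}\log^4L)$.

\end{document}
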